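\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\htop{{\rm h}_{\rm top}}
\def\hm{{\bf h}}
\def\Vol{{\rm Vol}}
\def\Lie{{\mathcal L}}
\def\la{\lambda}
\def\ga{\gamma}

\begin{document}

\title[Minimal entropy and exotic smooth structures]{Minimal entropy, circle actions and exotic smooth structures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a closed smooth manifold which is PL homeomorphic to a manifold with a non-trivial smooth circle action has zero minimal topological entropy. We prove the same for the total space of any smooth fibre bundle whose fibre is a flat manifold or a biquotient, with no condition on the structure group, and for every homotopy torus of dimension at least $11$.

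All these results come from one criterion, which involves no group action. It applies when an $n$-manifold can be cut into simple pieces by transverse hypersurfaces, fewer than $n$ of which pass through any point. The entropy is estimated by means of a virial identity.
\end{abstract}

\maketitle

\section{Introduction}

The {\it minimal entropy} $\hm(M)$ of a closed connected smooth $n$-manifold $M$ is the infimum of $\htop(g)\Vol(M,g)^{1/n}$ over all smooth Riemannian metrics $g$. Here $\htop(g)$ is the topological entropy of the geodesic flow. It belongs to the chain of inequalities
\[c(n)\|M\|\leq \la(M)^n\leq \hm(M)^n\leq (n-1)^n\,{\rm MinVol}(M),\]
whose other terms are the simplicial volume, the minimal volume entropy and the minimal volume (see \cite{G,Ko,PP1}). The first two are homotopy invariants \cite{G,Ba}. The minimal volume depends on the smooth structure \cite{Be}, and so does its vanishing \cite{Ko}. D. Kotschick \cite[Section 2.4]{Ko} raised the question of what $\hm(M)$ depends on, and in particular whether it is a crude invariant or a subtle one.

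The main tool for proving that $\hm(M)=0$ is a theorem of G. Paternain and J. Petean \cite{PP1}. It requires a smooth circle action or, more generally, a system of commuting local torus actions (an $\mathcal F$-structure). Symmetry is easily destroyed by a change of smooth structure. For instance, the connected sum of a torus and an exotic sphere of dimension at least $7$ has no non-trivial smooth circle action \cite{AB}. The exotic smoothings of manifolds with circle actions are therefore the first place to look for a dependence of $\hm$ on the smooth structure. We show that within a piecewise linear (PL) type there is none.

\medskip

\noindent {\bf Theorem A.} {\it Let $M$ be a closed smooth manifold which is PL homeomorphic to a manifold with a non-trivial smooth circle action. Then $\hm(M)=0$.}

\medskip

The action may have fixed points and exceptional orbits. Thus Theorem A covers all smoothings of the PL manifolds underlying tori, nilmanifolds, compact homogeneous spaces, toric manifolds and products $N\times S^k$ with $N$ arbitrary and $k\geq1$.

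Symmetry is also lost when a symmetric manifold is used as the fibre of a bundle. The simplicial volume of the total space vanishes if the fibre has amenable fundamental group \cite{G}, and there are similar results for $\la(M)$ \cite{BS,LM}. For $\hm(M)$, the published results known to us need the structure group to respect a torus action on the fibre (see \cite{PP1,Su}). Bundles with a compact structure group preserving a metric of non-negative curvature are studied in \cite{PP2} from the point of view of curvature, and the corresponding problem for entropy is left open there. Sphere bundles already need not have a linear structure group \cite{FH}. Our second result makes no assumption on the structure group.

Call a metric on a closed manifold {\it slow} if there are constants $C$ and $d$ such that
\[|J(t)|+|J'(t)|\leq C(1+|t|)^d\,(|J(0)|+|J'(0)|)\]
for every Jacobi field $J$ along a unit speed geodesic. Flat manifolds, homogeneous spaces of compact Lie groups and biquotients have slow metrics (Remark \ref{slowex}). If a smooth manifold is the total space of a PL bundle, or of a topological bundle with fibre of dimension at least $5$, then the fibre inherits a smooth structure, well defined up to diffeomorphism. We call it the {\it induced smoothing} (see Section 2).

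\medskip

\noindent {\bf Theorem B.} {\it Let $M$ be a closed smooth manifold and let $M\to B$ be a fibre bundle with connected fibre $F$ of positive dimension. Then $\hm(M)=0$ in each of the following cases:
\begin{enumerate}
\item the bundle is smooth and $F$ has a slow metric;
\item the bundle is a PL bundle over a PL manifold, and the induced smoothing of $F$ has a slow metric;
\item the bundle is a topological bundle over a PL manifold, $F$ is a manifold of dimension at least $5$, and the induced smoothing of $F$ has a slow metric.
\end{enumerate}}

\medskip

In particular every smooth sphere bundle and every smooth torus bundle has zero minimal entropy. So does the mapping torus of any diffeomorphism of a biquotient. Case (3) also reaches exotic PL structures:

\medskip

\noindent {\bf Corollary.} {\it Every closed smooth manifold homotopy equivalent to $\T^n$, $n\geq 11$, has zero minimal entropy.}

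\medskip

Both theorems follow from one criterion. A {\it wall system} is a finite family of separating hypersurfaces in general position. Its {\it multiplicity} is the largest number of walls through a point. The walls cut $M$, and each of their intersections, into {\it cells}. We say that the system is {\it slow} if every cell is a flat disc bundle over a manifold with a slow metric. Precise definitions are in Section 2.

\medskip

\noindent {\bf Theorem C.} {\it Suppose that the closed smooth $n$-manifold $M$ has a slow wall system of multiplicity $m$. Then there are a constant $C$ and smooth metrics $g_L$, $L\geq 2$, on $M$ such that
\[\Vol(M,g_L)\leq CL^m\qquad\mbox{and}\qquad \htop(g_L)\leq C\,\frac{\log L}{L}.\]
In particular $\hm(M)=0$ if $m<n$.}

\medskip

The metric $g_L$ has a neck of length $2L$ along each wall. At large scale it resembles the metrics which I. Babenko and S. Sabourau \cite{BS} use to collapse the volume entropy, and Theorem C is an analogue of their fibre growth theorem. The difficulty is that topological entropy, unlike volume entropy, is not controlled by bi-Lipschitz comparison. Where the necks meet the cells we have no information on the dynamics, and chaotic orbits could be trapped there. We prevent this by building a metric, a potential and a vector field together, so that along the vector field the metric almost never decreases and the potential never increases. The classical virial identity then shows that an orbit spends only a fraction $O(1/L)$ of its time in the uncontrolled region.

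We do not answer Kotschick's question for arbitrary manifolds. Nor do we know whether all the manifolds in Theorems A and B admit $\mathcal F$-structures.

The wall systems are constructed in Section 3 and Theorem C is proved in Section 4. Theorems A and B and the Corollary are deduced in Section 5. The appendix contains a smoothing lemma.

\section{Wall systems and smoothings}

We begin with the definitions and with the facts from smoothing theory that will be needed. The first definition makes sense for smooth, PL and topological manifolds.

\begin{Definition}{\rm A {\it wall system} on a closed manifold $M$ is a finite family of compact codimension zero submanifolds $N_i$, together with bicollars $W_i\times(-1,1)\subset M$ of the {\it walls} $W_i=\partial N_i$. We write $s_i$ for the collar coordinate, positive in $N_i$. For a set of indices $I$ let $Z_I=\bigcap_{i\in I}W_i$, and let $Z_\emptyset=M$. We require that each {\it stratum} $Z_I$ be a closed manifold. We also require that the intersection of the collars with $i\in I$ be a product $Z_I\times(-1,1)^I$, whose $i$-th factor gives the coordinate $s_i$ and the collar lines of $W_i$.

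The {\it multiplicity} is the largest $|I|$ with $Z_I\neq\emptyset$. A {\it cell} is the closure of a component of $Z_I-\bigcup_{j\notin I}W_j$. For such a cell $X$ we put $I(X)=I$.}
\end{Definition}

A cell $X$ is a compact manifold with corners. Its {\it faces}, the components of $X\cap W_j$ with $j\notin I(X)$, are again cells. We shall shrink and rescale collars without comment. In the smooth and PL categories, compatible collars exist as soon as the $N_i$ look locally like distinct coordinate half-spaces. One applies the collaring theorem to the strata in order of increasing dimension.

\begin{Definition}{\rm A smooth wall system is {\it slow} if every cell $X$, with its corners rounded, is diffeomorphic to the unit disc bundle of a flat Euclidean vector bundle over a closed manifold $F_X$ which has a slow metric. The manifold $F_X$ may be a point, and the bundle may have rank zero.}
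\end{Definition}

No relation is required between the disc bundle structure of a cell and those of its faces.

\begin{Remark}\label{slowex}{\rm Flat metrics and bi-invariant metrics on compact Lie groups are slow, because the Jacobi operator is parallel and non-negative. If $P\to F$ is a Riemannian submersion of closed manifolds and $P$ is slow, then $F$ is slow. Indeed, the horizontal unit vectors of $P$ form a compact invariant manifold, which maps onto the unit tangent bundle of $F$ by a submersion commuting with the flows. Hence homogeneous spaces of compact Lie groups and biquotients have slow metrics.

For a slow metric, Jacobi fields along geodesics of speed $v\leq v_0$ also grow polynomially, uniformly in $v$. If $vt\leq1$ the growth up to time $t$ is at most linear. If $vt\geq 1$, passing to unit speed costs a factor of at most $(1+v_0)(1+t)$.}
\end{Remark}

We use the following results, which can be found in \cite{HM} for PL manifolds and in \cite[Essays I and IV]{KS} for topological manifolds. In the topological case all manifolds have dimension at least $5$, and at least $6$ if they have boundary.

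\begin{enumerate}
\item[(S1)] Concordant smoothings are diffeomorphic. If $X$ has a smoothing, its concordance classes of smoothings correspond to $[X,PL/O]$, respectively $[X,Top/O]$. The correspondence is compatible with restriction to open sets and with multiplication by $\R^q$. The space $PL/O$ is $6$-connected and $Top/PL=K(\Z/2,3)$.
\item[(S2)] Let $Z$ have no boundary and let $A\subset Z$ be closed. A smoothing of $Z\times\R^q$ which is a product near $A\times\R^q$ is concordant, relative to a neighbourhood of $A\times\R^q$, to the product of $\R^q$ and a smoothing of $Z$.
\item[(S3)] Consider a concordance of the smoothing of an open set $U\subset M$ which is constant near a closed set $A\subset M$. Near any given compact subset of $U$, it agrees with a concordance on $M$ which is constant near $A$ and outside $U$.
\end{enumerate}

Suppose that $M$ is smooth and fibres over an $m$-manifold as in case (2) or (3) of Theorem B. The part of $M$ over an open ball is a smoothing of $F\times\R^m$. By (S1) and (S2) it determines a smoothing of $F$ up to concordance. Its diffeomorphism type does not depend on the ball, since the base is connected. This is the induced smoothing.

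The next lemma is proved in the appendix.

\begin{Lemma}\label{smooth} Let $M$ be a closed smooth manifold with a PL wall system, or with a topological wall system whose non-empty strata have dimension at least $5$. Then the smooth structure is concordant to one in which the wall system is smooth.
\end{Lemma}

\section{Construction of wall systems}

In this section we produce slow wall systems of multiplicity less than $n$ on the manifolds of Theorems A and B. Our reference for PL topology is \cite{RS}.

\subsection{Simplicial maps}

\begin{Lemma}\label{pl} Let $M$ be a closed PL manifold and let $f:M\to K$ be a simplicial map to a finite complex of dimension $m$. Then $M$ has a PL wall system of multiplicity at most $m$ with the following property. Each cell $X$ is PL homeomorphic to a regular neighbourhood, in the stratum $Z_{I(X)}$, of a component of a fibre of $f$.
\end{Lemma}

\begin{proof} Let $\la_v$ be the barycentric coordinate of the vertex $v$ of $K$. Fix $0<c<1/(m+1)$ and put $N_v=\{\la_v\circ f\geq c\}$. At each point of $K$ some coordinate exceeds $c$. So if $\la_v=c$ for all $v\in I$ at a point of a simplex $\tau$, then $I$ is a proper subset of the vertices of $\tau$. It follows that $|I|\leq m$. It also follows that $(\la_v\circ f)_{v\in I}$ has rank $|I|$ on every simplex of $M$ which meets $Z_I$. This is PL transversality. Hence the strata are PL manifolds, the $N_v$ look locally like coordinate half-spaces, and we have a wall system.

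Every cell is a component of $f^{-1}(P)$, where
\[P=\{\la_v\geq c \ \mbox{for}\ v\in\sigma,\quad \la_v=c\ \mbox{for}\ v\in I,\quad \la_v\leq c\ \mbox{otherwise}\}.\]
Here $\sigma\neq\emptyset$ and $I$ are disjoint sets of vertices which together span a simplex. Let $q$ be the point of that simplex with coordinates $c$ on $I$ and $(1-c|I|)/|\sigma|>c$ on $\sigma$. Every simplex $\tau$ which meets $P$ contains $q$, and $P\cap\tau$ is a convex polytope containing $q$. Thus $P$ is a cone neighbourhood of $q$ in $\{\la_v=c,\ v\in I\}$.

For $0<r\leq1$ let $\theta_r$ be the homothety with centre $q$ and ratio $r$. The polyhedron $f^{-1}(\theta_rP)$ is divided into the open convex polytopes
\[{\rm int}\,\Delta\cap f^{-1}(\theta_r\,{\rm int}\,P'),\]
where $\Delta$ is a simplex of $M$ and $P'$ is a face of some $P\cap\tau$. The set $\theta_r\,{\rm int}\,P'$ lies in an open simplex of $K$ which does not depend on $r$. The displayed set is non-empty exactly when this open simplex is $f({\rm int}\,\Delta)$. So the face poset does not depend on $r$, and the polyhedra $f^{-1}(\theta_rP)$ are all PL homeomorphic. They are the sublevel sets of a non-negative PL function on $f^{-1}(P)$ whose zero set is $f^{-1}(q)$. For small $r$ they are therefore regular neighbourhoods of $f^{-1}(q)$ in $Z_I$.
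\end{proof}

\begin{Proposition}\label{circles} Let $M$ be a closed smooth manifold with a PL map to a compact polyhedron of dimension $m$. Suppose that each component of each fibre is a point or a circle. Then $M$ has a slow wall system of multiplicity at most $m$.
\end{Proposition}

\begin{proof} Subdivide so that the map is simplicial and apply Lemma \ref{pl}. In a PL manifold, a regular neighbourhood of a point is a ball. A regular neighbourhood of a circle is a ball with one $1$-handle, that is, a disc bundle over the circle. By Lemma \ref{smooth} and (S1) we may assume that the wall system is smooth. Since $PL/O$ is simply connected, (S1) shows that each rounded cell is diffeomorphic to a disc or to a linear disc bundle over the circle. Such bundles are flat.
\end{proof}

\subsection{Circle actions}

We need a theorem of M. Shiota \cite{Sh1,Sh2}. A smooth semialgebraic map $f:X\to Q$ of compact semialgebraic sets is a {\it Thom map} if $X$ and $Q$ have semialgebraic Whitney stratifications with two properties. First, $f$ maps each stratum submersively to a stratum. Second, if points $x_k$ of a stratum $S$ converge to a point $x$ of a stratum $S'$, then every limit of the spaces $\ker d_{x_k}(f|_S)$ contains $\ker d_x(f|_{S'})$. Shiota's theorem says that such a map is simplicial with respect to suitable semialgebraic triangulations of $X$ and $Q$.

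\begin{Lemma}\label{orbit} Let $M_0$ be a closed connected smooth $n$-manifold with a non-trivial smooth circle action. Then $M_0$ has a PL map to a compact polyhedron of dimension $n-1$ whose fibres are points and circles.
\end{Lemma}

\begin{proof} By \cite{Ka} we may assume that $M_0$ is an invariant smooth semialgebraic submanifold of an orthogonal representation of $S^1$. Generators of the ring of invariant polynomials give a polynomial map $f$ from $M_0$ onto a semialgebraic set $Q$ of dimension $n-1$. Its fibres are the orbits. The orbit types define Whitney stratifications of $M_0$ and of $Q$, and $f$ is a submersion on each stratum (see \cite{Bi}). On each stratum the kernel of $df$ is spanned by the vector field which generates the action. This field is continuous, so $f$ is a Thom map, and Shiota's theorem applies.

It remains to identify the PL structure obtained on $M_0$. Semialgebraically homeomorphic compact polyhedra are PL homeomorphic \cite{SY}. Moreover $M_0$ has a smooth triangulation which is semialgebraic, obtained by nearest point projection from a fine inscribed polyhedron. So the PL structure is the one which underlies the smooth structure.
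\end{proof}

\subsection{Fibre bundles}

\begin{Proposition}\label{bundles} In each case of Theorem B, the manifold $M$ has a slow wall system of multiplicity at most $\dim B$.
\end{Proposition}

\begin{proof} Lemma \ref{pl}, applied to the identity of $B$, gives a PL wall system on $B$ whose cells are balls.

In case (1) we may assume by Lemma \ref{smooth} that this system is smooth. Its rounded cells are then standard discs by (S1). Its inverse image is a smooth wall system on $M$ whose rounded cells are bundles over discs. They are diffeomorphic to products $F\times D^j$.

In cases (2) and (3), choose a monotone PL map of $(-1,1)$ which vanishes near $0$ and is the identity near the ends. Applying it to every $s_i$ defines a map $\kappa:B\to B$ homotopic to the identity. The bundle is isomorphic to its pull-back under $\kappa$, and small collars lift to the pull-back in the obvious way. So the inverse image of the system on $B$ is a PL or topological wall system on $M$, with cells $F\times D^j$. Its strata have dimension at least $\dim F$, and we make it smooth by Lemma \ref{smooth}. For a cell $X$, a product ${\rm int}\,X\times(-1,1)^{I(X)}$ is the part of $M$ over an open ball. By (S1), the rounded cell is diffeomorphic to $F'\times D^j$, where $F'$ is the induced smoothing.
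\end{proof}

\section{Long necks and entropy}

This section is devoted to Theorem C. We fix a slow wall system on $M$. On a flat Euclidean vector bundle we write $x$ for the fibre coordinate and $x\partial_x$ for the radial vector field. If $k$ is a metric on the base, $k+|dx|^2$ denotes the locally product metric on the total space.

The proof uses two lemmas, whose proofs are given afterwards.

\begin{Lemma}\label{data} There are a number $a>0$ and, on each cell $X$, a smooth metric $g_X$, a smooth function $V_X$ and a smooth vector field $Y_X$ with the following properties.
\begin{enumerate}
\item[(i)] The interior of $X$ contains a copy of the neighbourhood $\{|x|<a\}$ of the zero section $F_X$. On it
\[g_X=k_X+|dx|^2,\qquad V_X={\rm const}-|x|^4,\qquad Y_X=x\partial_x,\]
where $k_X$ is a slow metric.
\item[(ii)] On the collar $X'\times[0,a)$ of each face $X'\subset W_j$, with $r=|s_j|$,
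\[g_X=g_{X'}+dr^2,\qquad V_X=V_{X'}+r^4,\qquad Y_X=Y_{X'}-\partial_r.\]
\item[(iii)] We have $\Lie_{Y_X}g_X\geq0$ on $X$, and $Y_XV_X<0$ on ${\rm int}\,X-F_X$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{ode} Let $u$ be a solution of one of the equations
\[\ddot u=4|u|^2u\quad(u\in\R^j),\qquad\qquad \ddot u=-4u^3\quad(u\in\R,\ u\geq 0),\]
on an interval $[\alpha,\beta]$, and suppose that $|u|\leq1$. Then every solution $J$ of the linearized equation along $u$ satisfies
\[|J(\beta)|+|J'(\beta)|\leq(1+\beta-\alpha)^{C_0}\,(|J(\alpha)|+|J'(\alpha)|),\]
where $C_0$ is a universal constant.
\end{Lemma}

\medskip

\noindent {\bf Theorem C.} {\it Suppose that the closed smooth $n$-manifold $M$ has a slow wall system of multiplicity $m$. Then there are a constant $C$ and smooth metrics $g_L$, $L\geq 2$, on $M$ such that
\[\Vol(M,g_L)\leq CL^m\qquad\mbox{and}\qquad \htop(g_L)\leq C\,\frac{\log L}{L}.\]
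In particular $\hm(M)=0$ if $m<n$.}

\medskip

\begin{proof} The letters $C$ and $c$ denote positive constants which do not depend on $L$.

\smallskip

{\it The necks.} Insert a neck $W_i\times[-L,L]$ in the middle of each collar. We keep the name $s_i$ for the coordinate of the lengthened collar. The resulting manifold $M_L$ is diffeomorphic to $M$, and it is the union of the blocks $X\times[-L,L]^{I(X)}$, one for each cell. Fix a smooth odd function $\psi:[-1,1]\to[-1,1]$ equal to $1$ near $1$. On the block of $X$ define
\[g=g_X+\sum_{i\in I(X)}ds_i^2,\qquad V=V_X,\qquad Y=Y_X-\sum_{i\in I(X)}\psi(s_i/L)\,\partial_{s_i}.\]
By (ii), $g$ and $Y$ are smooth on $M_L$. Across the end of a neck, $V$ depends on $s_i$ through the summand $(|s_i|-L)_+^4$, so $V$ is of class $C^3$. The curvature of $g$, the norm of $Y$, and $V$ with its first two covariant derivatives are bounded independently of $L$. Moreover
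\begin{equation}\label{basic}
\Vol(M_L,g)\leq CL^m,\qquad \Lie_Yg\geq-\frac{C}{L}\,g,\qquad YV\leq0.
\end{equation}

For $0<\rho\leq a$ consider the open sets
\[R_X(\rho)=\{|x|<\rho\}\times(-L-\rho,L+\rho)^{I(X)},\qquad R(\rho)=\bigcup_XR_X(\rho).\]
After decreasing $a$ we may assume that $a\leq1$ and that the sets $R_X(a)$ are disjoint. On $R_X(a)$ we have
\begin{equation}\label{model}
g=k_X+|dx|^2+\sum ds_i^2,\qquad V={\rm const}-|x|^4+\sum(|s_i|-L)_+^4.
\end{equation}
By (ii) and (iii), the zero set of $Y_XV_X$ in the compact cell $X$ is the union of the $F_{X'}$ over all cells $X'\subset X$. The set $R(a/2)$ contains the product of $[-L,L]^{I(X)}$ with a fixed neighbourhood of this zero set. Therefore
\begin{equation}\label{strict}
YV\leq-c\quad\mbox{outside } R(a/2).
\end{equation}

\smallskip

{\it The virial estimate.} Let $\Phi_t$ be the flow of Newton's equation $\nabla_t\dot\ga=-\nabla V$ on the energy level
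\[\tfrac12|\dot\ga|^2+V=E,\qquad E=\max V+1.\]
The number $E$ does not depend on $L$, so $|\dot\ga|\leq C$. Along any orbit,
\[\frac{d}{dt}\langle Y,\dot\ga\rangle=\tfrac12(\Lie_Yg)(\dot\ga,\dot\ga)-YV.\]
Integrate this over $[0,L]$. Since $\langle Y,\dot\ga\rangle$ is bounded, (\ref{basic}) and (\ref{strict}) give
\begin{equation}\label{time}
{\rm meas}\,\{t\in[0,L]:\ \ga(t)\notin R(a/2)\}\leq C.
\end{equation}

Call a component of $\{t\in[0,L]:\ga(t)\in R(a)\}$ {\it regular} if $\ga$ meets $R(a/2)$ during it. The distance from $R(a/2)$ to the complement of $R(a)$ is at least $a/2$. So during a regular interval which is not all of $[0,L]$, the orbit spends a time at least $c$ outside $R(a/2)$. By (\ref{time}) there are at most $C$ regular intervals, and their complement in $[0,L]$ has total length at most $C$.

\smallskip

{\it The derivative of the flow.} The linearized equation is
\[J''+{\rm Rm}(J,\dot\ga)\dot\ga+\nabla_J\nabla V=0.\]
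Its coefficients are bounded. Hence $|J|+|J'|$ grows by a total factor of at most $C$ outside the regular intervals.

On a regular interval the motion and its linearization split according to (\ref{model}).
\begin{enumerate}
\item The $F_X$-component is a geodesic of $k_X$ with bounded speed. By Remark \ref{slowex} it contributes a factor of at most $L^C$.
\item In a parallel frame the $x$-component satisfies $\ddot x=4|x|^2x$. By Lemma \ref{ode} it contributes at most $L^C$.
\item The coordinate $s_i$ moves freely while $|s_i|\leq L$, and there the linearization grows at most linearly. While $|s_i|>L$, the function $u=|s_i|-L$ satisfies $\ddot u=-4u^3$, and Lemma \ref{ode} applies. Between two periods of the second kind the orbit crosses the whole neck, which takes a time at least $cL$. So there are at most $C$ such periods, and $s_i$ contributes at most $L^C$.
\end{enumerate}
The number of regular intervals is bounded. We conclude that $\|d\Phi_L\|\leq L^C$ in the Sasaki metric of $g$, at every point of the energy level.

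\smallskip

{\it The metric $g_L$.} For each $L$, replace $V$ by a smooth function so close to it in the $C^2$ topology that $\|d\Phi_L\|\leq 2L^C$ on the new level of energy $E$, and $1/2\leq E-V\leq C$. The entropy of a diffeomorphism of a closed manifold is at most the dimension times the logarithm of its Lipschitz constant \cite[Theorem 3.2.9]{KH}. Hence
\[\htop(\Phi)=\frac1L\,\htop(\Phi_L)\leq C\,\frac{\log L}{L}.\]
Let $g_L=2(E-V)g$ be the Jacobi metric. Then $\Vol(M_L,g_L)\leq CL^m$. By the Maupertuis principle, the geodesic flow of $g_L$ is conjugate to a time change of $\Phi$, and the arc length $\ell$ of $g_L$ satisfies $d\ell/dt=2(E-V)\geq1$. Abramov's formula \cite{Ab} and the variational principle give $\htop(g_L)\leq\htop(\Phi)$. Finally
\[\hm(M)^n\leq\htop(g_L)^n\,\Vol(M_L,g_L)\leq C(\log L)^nL^{m-n},\]
which tends to zero if $m<n$.
\end{proof}

\noindent {\it Proof of Lemma \ref{data}.} We use induction on the dimension of the cell, decreasing $a$ at each step. If $X$ has no boundary, then $X=F_X$. In that case we take a slow metric, $V_X=0$ and $Y_X=0$.

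Suppose that $X$ has boundary. The formulas in (ii) define $g^+$, $V^+$ and $Y$ on the union $U$ of the collars of the faces. They agree where two collars overlap, because (ii) holds for the faces. On $U$ we have $\Lie_Yg^+\geq0$. On $U\cap{\rm int}\,X$ we have $YV^+=Y_{X'}V_{X'}-4r^3<0$.

Choose a smooth function $b$ on $[0,\infty)$ with $b(0)=2$, $b'<0$ on $[0,a/2)$ and $b=0$ on $[a/2,\infty)$. Put
\[D=\Big\{\sum_{j\notin I(X)}b(|s_j|)\leq1\Big\}\subset{\rm int}\,X,\]
where each term is zero outside its collar. This is $X$ with its corners rounded. Since $Y|s_j|=-1$ on the $j$-th collar, $Y$ is transverse to $\partial D$ and points outwards. Identify $D$ with the unit disc bundle over $F_X$. By uniqueness of collars, the identification can be chosen so that for some $\eta>0$ the shell $\{1-\eta\leq|x|\leq1\}$ lies in $U$ and $Y=x\partial_x$ there. Extend $Y$ over $D$ by this formula and call the result $Y_X$.

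Let $k$ be a slow metric on $F_X$. On $D$ put
\[g^-=\delta^2(k+|dx|^2),\qquad V^-=A-\delta^4|x|^4.\]
Then $\Lie_Yg^-\geq0$, and $YV^-<0$ for $x\neq0$. Take $\delta$ so small and $A$ so large that $g^-\leq g^+$ and $V^-\geq V^+$ on the shell. Let $\chi$ be a smooth non-decreasing function of $|x|$, equal to $0$ for $|x|\leq1-\eta$ and to $1$ near $|x|=1$. Extend it by $1$ outside $D$ and define
\[g_X=\chi g^++(1-\chi)g^-,\qquad V_X=\chi V^++(1-\chi)V^-.\]
Since $Y\chi\geq0$,
\begin{align*}
\Lie_Yg_X&=(Y\chi)(g^+-g^-)+\chi\,\Lie_Yg^++(1-\chi)\,\Lie_Yg^-\geq0,\\
YV_X&=(Y\chi)(V^+-V^-)+\chi\,YV^++(1-\chi)\,YV^-<0,
\end{align*}
the second inequality holding on ${\rm int}\,X-F_X$. This is (iii). Property (ii) holds on thinner collars. Property (i) holds with $k_X=\delta^2k$, once $\delta x$ is taken as the fibre coordinate. \qed

\medskip

\noindent {\it Proof of Lemma \ref{ode}.} Let $d(t)=\min(t-\alpha,\beta-t)$. We first show that $|u(t)|\leq C/d(t)$ for a universal constant $C$.

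For the first equation, $w=|u|^2$ satisfies $\ddot w\geq8w^2$. Suppose that $w(t)=w_0>0$ and $\dot w(t)\geq0$. From then on $w$ increases and $\dot w^2\geq\frac{16}{3}(w^3-w_0^3)$. So $w$ becomes infinite within a time $Cw_0^{-1/2}$, and $\beta-t\leq C/|u(t)|$. If $\dot w(t)\leq0$, we reverse time and get $t-\alpha\leq C/|u(t)|$.

For the second equation, a non-zero solution is part of a half oscillation of some amplitude $u_{\max}$. By scaling, this half oscillation lasts a time $C/u_{\max}$. Hence $\beta-\alpha\leq C/u_{\max}$, and the claim follows.

Since also $|u|\leq1$, in both cases
\[|J''|\leq12|u|^2|J|\leq C_1(1+d)^{-2}|J|\]
with $C_1$ universal. The Lipschitz function $N=|J|+(1+d)|J'|$ satisfies, almost everywhere,
\[N'\leq2|J'|+(1+d)|J''|\leq\frac{2+C_1}{1+d}\,N.\]
We have $\int_\alpha^\beta(1+d)^{-1}dt\leq2\log(1+\beta-\alpha)$, and $d$ vanishes at both ends. The lemma follows with $C_0=4+2C_1$. \qed

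\section{Vanishing of the minimal entropy}

We can now put together the results of Sections 3 and 4.

\medskip

\noindent {\bf Theorem A.} {\it Let $M$ be a closed smooth manifold which is PL homeomorphic to a manifold with a non-trivial smooth circle action. Then $\hm(M)=0$.}

\begin{proof} Compose the PL homeomorphism with the map of Lemma \ref{orbit}. By Proposition \ref{circles}, $M$ has a slow wall system of multiplicity at most $n-1$. Now apply Theorem C.
\end{proof}

The same argument gives $\hm(M)=0$ whenever $M$ has a PL map to a polyhedron of smaller dimension whose fibres are unions of disjoint points and circles.

Theorem B follows at once from Proposition \ref{bundles} and Theorem C, because $\dim B<n$. It remains to treat homotopy tori.

\medskip

\noindent {\bf Corollary.} {\it Every closed smooth manifold homotopy equivalent to $\T^n$, $n\geq 11$, has zero minimal entropy.}

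\begin{proof} Such a manifold $M$ is homeomorphic to $\T^n$ \cite{HW}, so it is given by a class in $[\T^n,Top/O]$. The image of this class in $H^3(\T^n,\Z/2)$ is an alternating $3$-form $\omega$ on $(\Z/2)^n$.

Suppose that $\omega$ vanishes on the span of independent vectors $e_1,\dots,e_j$, where $j\leq4$. The vectors $e$ with $\omega(e_p,e_q,e)=0$ for all $p<q\leq j$ form a subspace of dimension at least $n-6\geq5$. So one of them lies outside the span and can be taken as $e_{j+1}$. In this way we find a $5$-dimensional subspace on which $\omega$ vanishes. The map $GL(n,\Z)\to GL(n,\Z/2)$ is onto, so this subspace is $H_1(F,\Z/2)$ for a subtorus $F\cong\T^5$.

The projection $M\cong\T^n\to\T^n/F$ is a topological bundle with fibre $F$. By (S1), the induced smoothing of $F$ is classified by the element $\omega|_F=0$ of $[F,Top/O]=H^3(F,\Z/2)$. It is therefore the standard torus, and case (3) of Theorem B applies.
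\end{proof}

\section{Appendix: Proof of Lemma \ref{smooth}}

\begin{proof} For $0<a\leq1$ write $U_I(a)=Z_I\times(-a,a)^I$. We show by downward induction on $k\geq1$ that the smoothing is concordant to one with the following property: for some $a$, and for all $I$ with $|I|\geq k$, its restriction to $U_I(a)$ is the product of the cube with a smoothing of $Z_I$. There is nothing to prove when $k$ exceeds the multiplicity, and the case $k=1$ is the lemma.

Assume the statement for $k+1$, with width $a$. Let $|I|=k$, and let $A_I\subset Z_I$ be the closed set where $|s_j|\leq a/2$ for some $j\notin I$. By the inductive hypothesis, the smoothing of $U_I(a/2)$ is a product near $A_I\times(-a/2,a/2)^I$. By (S2) it is concordant to a product, relative to a neighbourhood of this set.

Let $A$ be the union of the closures of the sets $U_J(a/2)$ with $|J|>k$. Each such $J$ contains an index outside $I$, so our concordance is constant near $A$. By (S3) there is a concordance on $M$ which is constant near $A$ and outside $U_I(a/2)$, and which makes the smoothing a product on $U_I(a/4)$.

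For two different sets $I$ and $I'$ with $k$ elements, $U_I(a/2)\cap U_{I'}(a/2)\subset A$. So these concordances can be performed one after another without interfering. This proves the statement for $k$, with width $a/4$.
\end{proof}

\end{document}
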